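\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\converge}{\!\downarrow}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\seq}[1]{\langle #1 \rangle}

\title{Uniform Highness Without Reticence or Loquacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calvert, Franklin, and Turetsky proved that a degree can be uniformly high for paths without being either reticently or loquaciously high for paths. We give a short proof of this theorem. It consists of one construction, which asks one $\Sigma^1_1$ question about each Turing functional, and it uses no ordinals, bounding arguments, basis theorems, or enumeration degrees.

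The construction also gives a stronger result: there is a degree that is uniformly high for paths, and so for isomorphism, whose double jump is the degree of Kleene's $\sO$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose you ask the way to a town that does not exist. One guide says nothing at all. Another keeps giving directions until you find yourself off the road. If you know their habits, either guide has told you something about the town. A more discreet guide would sometimes walk with you for a while and then fall silent.

A degree that is uniformly high for paths is a guide to computable trees: given an ill-founded tree, it produces a path. Calvert, Franklin, and Turetsky \cite{CFT2023,CFT2025} studied what such a degree does with a well-founded tree. It is \emph{reticent} if it can be made to give no output, and \emph{loquacious} if it can be made to give total output. Their main separation theorem \cite[Theorem 5.2]{CFT2025} says that some degree uniformly high for paths is of neither kind.

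Their proof is a forcing argument whose conditions consist of a finite function, a computable ordinal, and a sequence of trees that is low for $\omega_1^{ck}$. One density argument uses $\Sigma^1_1$-bounding to prevent the enumeration of $\sO$. A second uses the Gandy Basis Theorem to prevent the enumeration of its complement. A strengthening of Selman's Theorem then converts the generic object into a Turing degree.

We avoid all of these steps by controlling the double jump. A reticent or loquacious degree computes $\sO$ in one jump, so it is enough to build a degree $\bd$ that is uniformly high for paths and has $\bd'' \le_T \sO$. The existence of such a degree appears to be new. In \cite{CFT2023} it is shown that two jumps always suffice to reach $\sO$, and the discussion after Corollary 2.14 there leaves open whether two are ever needed; see also \cite[Section 3]{CFT2025}.

Several ideas are borrowed. The argument of Section \ref{SecAway} comes from \cite{CFT2023,CFT2025}. Our correct extensions and our clause (G1) are analogues of the strong extensions in \cite{CFT2025} and of the requirement there that each tree be either left whole or pruned to have no leaves. Finding a path by repeated $\Sigma^1_1$ choices of numbers is standard; see \cite[Proposition 2.2]{AK}. Deciding a $\Pi^0_2$ statement by promising to keep certain sets dense is in the spirit of the second jump control of Cholak, Jockusch, and Slaman \cite{CJS}. Triple jumps are controlled effectively in $\sO$, by different means, in \cite{JS} and \cite[Proposition 2.13]{CFT2023}.

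\subsection{Background and definitions}

Fix a uniformly computable list $(T_i : i \in \omega)$ of subtrees of $\omega^{<\omega}$ such that the paths through $T_i$ form the $i$th $\Pi^0_1$ class in Baire space. The following notions are from \cite{CFT2023,CFT2025}.

\begin{dfn}
A degree $\bd$ is \emph{uniformly high for paths} if there is a partial $\bd$-computable function $F$ of two variables such that $F(i,\cdot)$ is a path through $T_i$ whenever $T_i$ is ill founded. It is \emph{reticently high for paths} if $F$ can be chosen so that $F(i,\cdot)$ is nowhere defined whenever $T_i$ is well founded. It is \emph{loquaciously high for paths} if $F$ can be chosen to be total.
\end{dfn}

We use only these textbook facts, for which see \cite{Sacks,Soare}.
\begin{itemize}
\item The $\Sigma^1_1$ relations include the arithmetical ones and are effectively closed under conjunction, disjunction, number quantifiers, and existential set quantifiers.
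\item Both $\sO$ and $\{i : T_i \text{ is well founded}\}$ are $\Pi^1_1$-complete. In particular, $\sO$ decides $\Sigma^1_1$ statements uniformly in their indices.
\item For every oracle $g$, we have $g' <_T g'' \equiv_T \{s : \Phi_s^g \text{ is total}\}$.
\end{itemize}

\subsection{Plan of the Paper}

In Section \ref{SecAway}, we recall how many jumps each kind of degree needs in order to reach $\sO$. Section \ref{SecBluff} contains the construction. In Section \ref{SecConsequences}, we deduce the separation theorem and its version for isomorphism. We also show that a simpler form of the construction gives the loquacious degree of \cite[Theorem 3.9]{CFT2025}.

\section{Degrees that give too much away}\label{SecAway}

The next proposition collects parts of \cite[Proposition 2.8 and Theorem 5.2]{CFT2023} and \cite[Proposition 3.4]{CFT2025}. We include its short proof.

\begin{prop}\label{prop:lower}
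If $\bd$ is uniformly high for paths, then $\sO \le_T \bd''$. If $\bd$ is reticently or loquaciously high for paths, then $\sO \le_T \bd'$.
\end{prop}

\begin{proof}
Let $F$ be a witness. The tree $T_i$ is ill founded exactly when $F(i,\cdot)$ is total and is a path through $T_i$, which is a $\Pi^0_2(\bd)$ condition. In the reticent case, $T_i$ is ill founded exactly when $F(i,0)\converge$. In the loquacious case, $T_i$ is well founded exactly when some initial segment of $F(i,\cdot)$ lies outside $T_i$. Each of the last two conditions is $\Sigma^0_1(\bd)$.
\end{proof}

\section{Degrees that bluff only when there is no right answer}\label{SecBluff}

Our oracle will be a list of questions and answers, where each question asks for the next step along a tree. Identify numbers $e$ with pairs $(i,\nu) \in \omega \times \omega^{<\omega}$ by a computable bijection, and let
\[
S_e = \{k : \nu\cat k \text{ extends to a path through } T_i\}.
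\]
The relation $k \in S_e$ is $\Sigma^1_1$. From now on, a \emph{string} is a finite sequence of pairs $(e,k) \in \omega\times\omega$.

\begin{dfn}
A pair $(e,k)$ is \emph{correct} if $k \in S_e$, and it is \emph{safe} if it is correct or $S_e = \emptyset$. A string or infinite sequence is \emph{safe} if all of its entries are. A \emph{correct extension} of a string $\tau$ is a string obtained by appending zero or more correct pairs to $\tau$.
\end{dfn}

Correct extension is a reflexive and transitive $\Sigma^1_1$ relation, and a correct extension of a safe string is safe. We say that a sequence \emph{answers} $e$ if it has an entry of the form $(e,k)$.

\begin{lem}\label{lem:answers}
If a safe infinite sequence $g$ answers every $e$ with $S_e \neq \emptyset$, then its degree is uniformly high for paths. If it answers every $e$, then its degree is loquaciously high for paths.
\end{lem}

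\begin{proof}
Define $F(i,n)$ by recursion on $n$. Given $\nu = \seq{F(i,0),\dots,F(i,n-1)}$, let $e = (i,\nu)$, search for the first entry of $g$ of the form $(e,k)$, and output $k$. If $\nu$ extends to a path through $T_i$, then $S_e \ne \emptyset$, so the search succeeds and finds a correct pair. Hence $\nu\cat k$ also extends to a path. By induction, $F(i,\cdot)$ is a path through $T_i$ whenever $T_i$ is ill founded. If $g$ answers every $e$, then every search succeeds and $F$ is total.
\end{proof}

We now describe the sets of strings within which we can keep answering questions while also meeting a given family of requirements.

\begin{dfn}
Let $\sD$ be a family of sets of strings. A set $U$ of strings is \emph{$\sD$-good} if the following hold for every $\tau \in U$.
\begin{itemize}
\item[(G1)] For each $e$, either $\tau\cat(e,k) \in U$ for some $k \in S_e$, or $\tau\cat(e,k) \in U$ for all $k \in \omega$.
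\item[(G2)] For each $D \in \sD$, some correct extension of $\tau$ lies in $U \cap D$.
\end{itemize}
We write $K(\sD)$ for the union of all $\sD$-good sets.
\end{dfn}

Clause (G1) says that $U$ permits some correct answer to $e$ if $S_e \neq \emptyset$, and permits every answer if $S_e = \emptyset$. The point of our wording is that it mentions $S_e$ only positively. Note that a union of $\sD$-good sets is $\sD$-good, so $K(\sD)$ is $\sD$-good. Note also that enlarging $\sD$ can only shrink $K(\sD)$.

\begin{lem}\label{lem:good}
Let $\sD$ be a family of sets of strings.
\begin{enumerate}
\item If $\sD$ is uniformly c.e., then $K(\sD)$ is $\Sigma^1_1$, uniformly in an index for $\sD$.
\item If $U$ is $\sD$-good and $\sigma \in U$ is safe, then
\[
U[\sigma] = \{\tau \in U : \tau \text{ is safe and extends } \sigma\}
\]
is a $\sD$-good set containing $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
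For (1), the relation $k \in S_e$ occurs only positively in (G1) and (G2), so being $\sD$-good is a $\Sigma^1_1$ property of $U$. A string is in $K(\sD)$ exactly when there exists a $\sD$-good $U$ containing it.

For (2), let $\tau \in U[\sigma]$. The extensions of $\tau$ in $U$ that are needed for (G1) and (G2) are either correct extensions or strings $\tau\cat(e,k)$ with $S_e = \emptyset$. All of these are safe, so they lie in $U[\sigma]$.
\end{proof}

This is all the preparation we need.

\begin{thm}\label{thm:double}
There is a degree $\bd$ that is uniformly high for paths such that $\bd'' \equiv_T \sO$.
\end{thm}

\begin{proof}
Let $V_{s,x} = \{\tau : \Phi_s^\tau(x)\converge\}$. These sets are uniformly c.e.\ and closed under extension.

We build a sequence $g$ by initial segments $\sigma$. We also keep a family $\sD$ of sets that we have promised to meet and a set $B$ of strings that we have promised to avoid. All three only grow, and we maintain the following condition.
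\begin{itemize}
\item[$(*)$] The string $\sigma$ is safe and lies in $K(\sD)$, and no correct extension of $\sigma$ lies in $K(\sD) \cap B$.
\end{itemize}
We begin with $\sigma$, $\sD$, and $B$ all empty. Then $(*)$ holds because the set of all strings is $\emptyset$-good.

At stage $s$, let $B_s$ be the current value of $B$, and put
\[
\sD^+ = \sD \cup \{V_{s,x} \cup B_s : x \in \omega\}.
\]
We ask whether $\sigma \in K(\sD^+)$.

\smallskip
\emph{Case 1: $\sigma \in K(\sD^+)$.} Replace $\sD$ by $\sD^+$. This preserves $(*)$, since $K(\sD^+) \subseteq K(\sD)$.

\smallskip
\emph{Case 2: $\sigma \notin K(\sD^+)$.} By Lemma \ref{lem:good}(2), the set $U = K(\sD)[\sigma]$ is $\sD$-good and contains $\sigma$. It cannot be $\sD^+$-good, so there are $\tau \in U$ and $x$ such that no correct extension of $\tau$ lies in $U \cap (V_{s,x} \cup B_s)$. Every correct extension of $\tau$ that lies in $K(\sD)$ lies in $U$. Therefore $(*)$ still holds when we replace $\sigma$ by $\tau$ and $B$ by $V_{s,x} \cup B_s$, and we do so.

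\smallskip
In either case, we end the stage by passing finitely many times to a correct extension of $\sigma$ in $K(\sD)$. This preserves $(*)$ by transitivity. First, if $S_s \neq \emptyset$, we use (G1) to append a correct pair $(s,k)$. Then, for each $t \le s$ at which Case 1 occurred and each $x \le s$ in turn, we use (G2) to move $\sigma$ into $V_{t,x} \cup B_t$.

\smallskip
Let $g$ be the union of the strings $\sigma$. It is safe and answers every $e$ with $S_e \ne \emptyset$, and there are infinitely many such $e$. By Lemma \ref{lem:answers}, its degree $\bd$ is uniformly high for paths.

By $(*)$, we never have $\sigma \in B$. Since the sets $B_s$ increase and are closed under extension, no initial segment of $g$ lies in any $B_s$. If Case 1 occurred at stage $s$, then for each $x$, some initial segment of $g$ lies in $V_{s,x} \cup B_s$ and hence in $V_{s,x}$. Thus $\Phi_s^g$ is total. If Case 2 occurred, then $V_{s,x} \subseteq B_{s+1}$ for some $x$, and so $\Phi_s^g(x)$ diverges.

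Finally, $\sO$ can carry out the construction. At all times, $B$ is c.e.\ and $\sD$ is uniformly c.e., with indices that we can keep track of. By Lemma \ref{lem:good}(1), each question we ask is $\Sigma^1_1$. Each search is for a finite object satisfying a Boolean combination of $\Sigma^1_1$ conditions, and we have shown that each search succeeds. So $\sO$ can tell which case occurs at each stage, which means that it computes $\{s : \Phi_s^g \text{ is total}\}$. Hence $\bd'' \le_T \sO$, and Proposition \ref{prop:lower} gives the reverse reduction.
\end{proof}

\section{Consequences for the failure modes}\label{SecConsequences}

We can now prove the separation theorem, including the additional information about enumerability that its original proof provides.

\begin{thm}[\cite{CFT2025}, Theorem 5.2]\label{thm:main}
Some degree $\bd$ is uniformly high for paths but is neither reticently nor loquaciously high for paths. Moreover, neither $\sO$ nor its complement is c.e.\ in $\bd$.
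\end{thm}

\begin{proof}
Take $\bd$ from Theorem \ref{thm:double}. Since $\bd' <_T \bd'' \equiv_T \sO$, we have $\sO \not\le_T \bd'$. So neither $\sO$ nor its complement is c.e.\ in $\bd$, and by Proposition \ref{prop:lower}, the degree $\bd$ is neither reticently nor loquaciously high for paths.
\end{proof}

Highness for isomorphism is defined in the same way, with pairs of computable structures in place of trees and isomorphisms in place of paths. A degree is uniformly, reticently, or loquaciously high for isomorphism if and only if it is high for paths in the same sense; these equivalences are \cite[Proposition 2.6]{CFT2023}, \cite[Theorem 5.2]{CFT2023}, and \cite[Proposition 3.2]{CFT2025}, respectively. We use them only to translate our results.

\begin{cor}
There is a degree $\bd$ with $\bd'' \equiv_T \sO$ that is uniformly high for isomorphism but is neither reticently nor loquaciously high for isomorphism.
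\end{cor}

We close with a second theorem of \cite{CFT2025}, proved there by Hechler forcing, a passage through descending sequences and PA degrees, and the Low Basis Theorem. It follows from clause (G1) alone.

\begin{thm}[\cite{CFT2025}, Theorem 3.9]
Some degree $\bd$ with $\bd' \equiv_T \sO$ is loquaciously high for paths, and hence for isomorphism.
\end{thm}

\begin{proof}
For a c.e.\ set $B$ of strings, let $L(B)$ be the union of all $\emptyset$-good sets disjoint from $B$. This set is $\emptyset$-good, and as in Lemma \ref{lem:good}(1), it is $\Sigma^1_1$ uniformly in an index for $B$. We maintain a safe string $\sigma \in L(B)$, starting with $\sigma$ and $B$ empty.

At stage $s$, if $\sigma \in L(B \cup V_{s,s})$, we replace $B$ by $B \cup V_{s,s}$. Otherwise $L(B)[\sigma]$ must meet $V_{s,s}$, because it is $\emptyset$-good, contains $\sigma$, and is disjoint from $B$. In that case we replace $\sigma$ by a string in the intersection. We then use (G1) to append a safe pair $(s,k)$ while keeping $\sigma$ in $L(B)$.

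The resulting sequence $g$ is safe and answers every $e$, so its degree is loquaciously high for paths by Lemma \ref{lem:answers}. Since $\sigma$ never enters $B$, we have $\Phi_s^g(s)\converge$ exactly when the second alternative occurred at stage $s$. The construction is effective in $\sO$, so $g' \le_T \sO$. Proposition \ref{prop:lower} gives $\sO \le_T g'$.
\end{proof}

\end{document}
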